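\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Sparse Graph Limits Cannot Always Be Sampled:\\ Closed Walk Counts That Force a Finite Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Can every limit of sparse graphs be generated by a random graph model? We show that it cannot, even if the model is only required to match the first sixteen moments of the normalized spectrum. We study an explicit family of moment vectors $w(q,\rho)$, where $q>1$ is real and $\rho>0$ is small. If a graph of large average degree $d$ has normalized closed walk counts close to $w(q,\rho)$, then $q$ is a prime power and $(q-1)^2\rho d$ is close in ratio to an even power of $q$. Nothing else is assumed about the graph. Conversely, when $q$ is a prime power, these vectors are limits of regular graphs for arbitrarily small values of $\rho$. Hence no extension of the Random Overlapping Communities model of Petti and Vempala achieves all limits. Moreover, the set of limits is not semialgebraic, since the set of prime powers can be defined from it.
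\end{abstract}

\tableofcontents

\section{Introduction}

Given a very large graph, can we produce graphs of other sizes and degrees that resemble it? For dense graphs we can. A convergent sequence has a graphon as its limit, and sampling from the graphon gives similar graphs of every large size \cite{Lov12}. Petti and Vempala \cite{PV} asked for a counterpart for sparse graphs of unbounded degree, such as hypercubes. The theory they envisage has a metric, a notion of convergence, and a limit object from which graphs of varying sizes can be generated.

Their test case was the sequence of closed walk counts, or equivalently the moments of the spectrum. Their Random Overlapping Communities (ROC) model takes a number of vertices $n$ and a degree $d$, and outputs a union of small random graphs. They characterized the limits that ROC achieves by Stieltjes moment conditions. These include all limits of the counts of length at most four, but not all limits of the counts of length at most six. They raised the problem of achieving all limits, and suggested using more general communities. This leads to the following question.

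\medskip
{\em Is every sparse graph limit achieved by some random graph model?}
\medskip

We answer this question in the negative, for models of any kind. The obstruction is arithmetic. Finitely many closed walk counts, known only approximately, can force a graph to be built from a finite field, and then most degrees are impossible.

\paragraph{Normalized closed walk counts.}
All graphs are finite and simple. Let $G$ have $n$ vertices, average degree $d$ and adjacency matrix $A$. The number of closed $k$-walks is $W_k(G)=\tr A^k$. We use the normalization that \cite{PV} calls sparsity exponent $1/2$,
\[
W_k(G,1/2)=\frac{W_k(G)}{nd^{k/2}} .
\]
This is the $k$th moment of the eigenvalue distribution of $A/\sqrt d$. It is the scale on which hypercubes converge to the Gaussian law and sufficiently sparse random graphs converge to the semicircle law. In this paper a {\em $k$-limit} is the limit of $(W_3(G_i,1/2),\dots,W_k(G_i,1/2))$ along a sequence of graphs whose average degrees tend to infinity.

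\paragraph{A deformation of the hypercube limit.}
For real $q\ge1$ write $[j]=1+q+\dots+q^{j-1}$, with $[0]=0$.

\begin{definition}\label{def:w}
Let $p_j(x)=\prod_{i=0}^{j-1}(x-[i])$. For $\rho>0$ let $\Ex$ be the linear functional on polynomials with $\Ex p_j=\rho^j$ for all $j\geq 0$. Define
\[
w_k(q,\rho)=\Ex\Big(\frac{x-\rho}{\sqrt\rho}\Big)^k,\qquad w(q,\rho)=\big(w_3(q,\rho),\dots,w_{16}(q,\rho)\big).
\]
\end{definition}

\noindent For example, $w_1=0$, $w_2=1$ and $w_3=\rho^{-1/2}+(q-1)\rho^{1/2}$. For $q=1$ these are the moments of a standardized Poisson variable, and they tend to the hypercube limit as $\rho\to\infty$. For a prime power $q$ they come from the following classical graphs.

\bigskip
\noindent\fbox{\parbox{0.96\textwidth}{
{\bf The bilinear forms graph $\mathrm{Bil}(q,m,u)$.}\\
\textit{Input:} a prime power $q$ and positive integers $m,u$.\\
\textit{Output:} the graph whose vertices are the $m\times(m+u)$ matrices over $\F_q$, two being adjacent if their difference has rank one. It is regular of degree $[m](q^{m+u}-1)$.
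}}
\bigskip

\paragraph{Comparison to previous work.}
Limiting spectra of growing distance-regular graphs were computed by Hora \cite{Hora} and by Koohestani, Obata and Tanaka \cite{KOT}. We are concerned with the inverse problem. The closest results are the characterizations of bilinear forms graphs. Building on Sprague \cite{Spr} and Huang \cite{Hua}, Metsch \cite{Met} showed that for $m\geq3$ a distance-regular graph with the intersection array of $\mathrm{Bil}(q,m,u)$ is that graph, provided $u\ge3$ (or $u\geq 4$ when $q=2$). Gavrilyuk and Koolen \cite{GK} treated square matrices over $\F_2$. These theorems assume exact local counts at every pair of vertices. We assume approximate values of fourteen global counts, and the graph need not be regular.

The route from cliques to nets to projective spaces is taken from that literature, and Lemma~\ref{lem:net} plays the role of the claw bound \cite{Neu}. Evaluating a polynomial in $A$ at distant pairs, as we do in Section~\ref{sec:planes}, is the idea behind the spectral excess theorem \cite{FG}. Our last step is a version of the known fact that an almost associative operation is almost a group; see the introduction of \cite{GL}.

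Sets of limiting subgraph densities can be complicated in the dense case too \cite{Raz,HN}, but each of their points can be sampled at every size. The failure of the Aldous--Lyons conjecture \cite{BCLV,BCV} gives bounded-degree objects that are not limits of finite graphs. Our examples are of a different kind: they are limits of finite graphs, but only along a lacunary set of degrees.

\paragraph{Notation.}
For a matrix, $\|X\|_p$ is the Schatten $p$-norm, so $\|X\|_2$ is the Frobenius norm and $\|X\|_\infty$ is the operator norm. We write $|X|_1$ for the sum of the absolute values of the entries of a matrix or vector, and $|b|_2$ for Euclidean length. The order $\le$ is entrywise and $\preceq$ is the semidefinite order. Sums over pairs are over ordered pairs. Two vertices are {\em far} if their distance is at least three.

\paragraph{Organization.}
The rest of this section states the results. Section~\ref{sec:reduce} reduces them to one proposition, which is proved in Sections~\ref{sec:comm} and~\ref{sec:field}. Section~\ref{sec:disc} discusses limitations and open questions.

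\subsection{The Walk Count Rigidity Theorem}

\begin{theorem}[Walk Count Rigidity]\label{thm:main}
For every real $q>1$ and $\ve>0$ there is $\rho_0>0$ with the following property. For every $\rho\in(0,\rho_0)$ there is $\delta>0$ such that if a graph $G$ has average degree $d\ge1/\delta$ and
\[
|W_k(G,1/2)-w_k(q,\rho)|\le\delta\qquad\text{for }3\le k\le16,
\]
then
\begin{enumerate}
\item $q$ is a prime power, and
\item $(1-\ve)q^{2m}\le(q-1)^2\rho\, d\le(1+\ve)q^{2m}$ for some integer $m$.
\end{enumerate}
\end{theorem}

\noindent Every prime power and every large $m$ does occur, by the following standard computation.

\begin{lemma}[bilinear forms limit]\label{lem:bil}
Let $q$ be a prime power, $u\geq1$ and $\rho=q^{-u}/(q-1)$. As $m\to\infty$, we have $W_k(\mathrm{Bil}(q,m,u),1/2)\to w_k(q,\rho)$ for every $k$, and the degree satisfies $(q-1)^2\rho\, d=(1+o(1))q^{2m}$.
\end{lemma}

Here is an outline of the proof of Theorem~\ref{thm:main}. Put $s=\sqrt{d/\rho}$, $t=\rho s$ and $M=(A+tI)/s$. The walk counts place most eigenvalues of $M$ near $0$, $1$ and $q+1$. The eigenvalues near $1$ make $G$ a union of overlapping near-cliques of size $s$, which we call lines. The eigenvalues near $q+1$ group the pairs at distance two into blocks of size $\Theta(s^2)$.

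We bound the number of blocks by the number of these eigenvalues, and we bound the number of $2$-walks in each block. The two bounds leave room for only about $nd^2$ walks of length two, which is the least that any graph has. So both bounds are tight, and this makes almost every block a net with $q+1$ parallel classes. The sixth moment then forces almost every three lines through a typical vertex to span a projective plane. Finally, the roughly $t$ lines through that vertex approximate a projective space over $\F_q$, so $t\approx[m]$.

\subsection{Applications to random graph models and limit theory}

\begin{theorem}[no model achieves all limits]\label{thm:nomodel}
For every prime power $q$ and $\ve>0$, there are a $16$-limit $(w_3,\dots,w_{16})$ of regular graphs and constants $c,\delta>0$ with the following property. Let $H$ be any random graph on any number $n$ of vertices, with expected average degree $d\ge1/\delta$. If
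\[
\left|\frac{\mathsf{E}[W_k(H)]}{nd^{k/2}}-w_k\right|\le\delta\qquad\text{for }3\le k\le16,
\]
then $(1-\ve)cq^{2m}\le d\le(1+\ve)cq^{2m}$ for some integer $m$.
\end{theorem}

\noindent So a model that accepts every large degree $d$ stays a fixed distance from this limit for infinitely many $d$. This holds even if its parameters and its number of vertices may depend arbitrarily on $d$. Since $q$ can be large, it does not help to let the model miss the degree by a fixed factor. The same obstruction applies to the limit objects of any finer notion of convergence that determines these walk counts.

\begin{theorem}[no Stieltjes-type characterization]\label{thm:semi}
Let $\mathcal L\subset\R^{14}$ be the set of all $16$-limits. A real number $q>1$ is a prime power if and only if $w(q,\rho)\in\mathcal L$ for arbitrarily small $\rho>0$. In particular, $\mathcal L$ is not semialgebraic.
\end{theorem}

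\noindent The Hankel matrix conditions in \cite{PV} define semialgebraic sets. Theorem~\ref{thm:semi} shows that no finite system of polynomial conditions, with or without auxiliary variables, describes the limits of all graphs.

\section{From walk counts to spectral conditions}\label{sec:reduce}

Fix $q>1$ and put
\[
f(x)=p_3(x)=x(x-1)(x-q-1),\qquad \beta=q(q+1),\qquad \gamma=\beta q^2(q^2+q+1).
\]

\begin{proposition}\label{prop:main}
Consider a sequence of graphs $G$, with $n$ vertices and average degree $d$, and a sequence of positive numbers $\rho\to0$ such that $t=\sqrt{\rho d}\to\infty$. Let $s=t/\rho$, $M=(A+tI)/s$ and $R=\rho^2n$. Suppose that
\begin{equation}\label{eq:hyp}
\begin{gathered}
\|M^2-M\|_2^2\le(\beta+o(1))R,\qquad \|f(M)\|_2^2\le(\gamma+o(1))\rho R,\\
\|M^5f(M)\|_2^2=O(\rho R).
\end{gathered}
\end{equation}
Then $q$ is a prime power, and $(q-1)t=(1+o(1))q^m$ for a sequence of integers $m$.
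\end{proposition}

\begin{proof}(of Theorem~\ref{thm:main})
The polynomial $p_j^2-p_j([j])p_j$ is divisible by $p_{j+1}$, and every multiple of $p_j$ is a linear combination of $p_j,p_{j+1},\dots$. Since $p_2([2])=\beta$ and $p_3([3])=\gamma$, as $\rho\to0$ we have
\[
\Ex p_2^2=\beta\rho^2+O(\rho^3),\qquad \Ex f^2=\gamma\rho^3+O(\rho^4),\qquad \Ex (x^{10}f^2)=O(\rho^3).
\]
Suppose that the theorem fails for $q,\ve$. Then there is a sequence $\rho\to0$ such that for each of its terms every $\delta$ admits a counterexample. Note that $M=\sqrt\rho\,A/\sqrt d+\rho I$. By taking $\delta$ small enough in terms of $\rho$, we obtain counterexamples with $t\to\infty$ and $n^{-1}\tr M^j=\Ex x^j+o(\rho^3)$ for all $j\le16$. They satisfy \eqref{eq:hyp}, which contradicts Proposition~\ref{prop:main}.
\end{proof}

\begin{proof}(of Lemma~\ref{lem:bil})
Put $s_0=q^{m+u}$. For each of the $[m]$ one-dimensional subspaces of $\F_q^m$, the matrices with all columns in that subspace form a subgroup of order $s_0$. These subgroups partition the matrices of rank one. So the additive character indexed by a matrix $\Xi$ has eigenvalue $s_0X-[m]$, where $X$ is the number of projective points in the left kernel of $\Xi$. Now $p_j(X)$ counts the independent $j$-tuples of such points. Its mean over $\Xi$ is $p_j([m])s_0^{-j}$, which tends to $\rho^j$. The lemma follows since $d=[m](s_0-1)$ and $[m]/s_0\to\rho$.
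\end{proof}

\begin{proof}(of Theorem~\ref{thm:nomodel})
Choose $u$ with $\rho=q^{-u}/(q-1)<\rho_0$. By Lemma~\ref{lem:bil}, $w(q,\rho)$ is a $16$-limit of regular graphs. Let $c=((q-1)^2\rho)^{-1}$, and let $\delta$ be half of the constant in Theorem~\ref{thm:main}. Take the disjoint union of more and more independent samples of $H$. Almost surely its average degree tends to $d$ and its normalized walk counts tend to $\mathsf E[W_k(H)]/(nd^{k/2})$. Apply Theorem~\ref{thm:main} to these unions.
\end{proof}

\begin{proof}(of Theorem~\ref{thm:semi})
The first statement is Theorem~\ref{thm:main} together with Lemma~\ref{lem:bil}. The map $(q,\rho)\mapsto w(q,\rho)$ is semialgebraic. If $\mathcal L$ were semialgebraic, then by the Tarski--Seidenberg theorem the set of prime powers would be a finite union of points and intervals.
\end{proof}

\section{Communities forced by closed walk counts}\label{sec:comm}

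In this section and the next we assume the hypotheses of Proposition~\ref{prop:main}. Asymptotic notation refers to the sequence, and {\em almost all} means a fraction $1-o(1)$. A parameter tends to its limit {\em slowly} if it does so slowly enough to preserve the estimates proved for each fixed value. We often use
\[
d=st,\qquad nd=Rs^2/\rho,\qquad nd^2=Rs^4,\qquad nd^3=\rho Rs^6 .
\]

\subsection{Spectral estimates}

Let $Y=M^2-M$ and $c(x,y)=A^2(x,y)$. For $x\ne y$ we have $s^2Y(x,y)=c(x,y)+(2t-s)A(x,y)$. Hence
\begin{equation}\label{eq:codeg}
\sum_{x\sim y}(c(x,y)-s)^2+\sum_{x\neq y,\ x\not\sim y}c(x,y)^2=O(Rs^4)=O(\rho\, nds^2).
\end{equation}
Let $M_*$ be the part of $M$ belonging to eigenvalues of absolute value greater than $q+2$.

\begin{lemma}\label{lem:spec}\quad
\begin{enumerate}[(a)]
\item For $2\le j\le6$, the sum of $M^j(x,y)^2$ is $O(R)$ over distinct non-adjacent pairs and $O(\rho R)$ over far pairs.
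\item $\|M_*^j\|_2^2=O(\rho R)$ for $1\le j\le8$, and $\tr M^{16}=O(R/\rho)$.
\item $Y=Y_0+Y_1$, where $\|Y_0\|_\infty=o(1)$, $\|Y_0\|_2^2=o(R)$ and $\rank Y_1\le(1+o(1))R/\beta$.
\item $Y\preceq qM+|f|(M)$ and $M^2\preceq(q+1)^2I+2|f|(M)$.
\item For any set of $o(nd)$ edges, only $o(nd^2)$ walks of length two use an edge of the set.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, $\|g(M)f(M)\|_2^2=O(\rho R)$ for every fixed polynomial $g$ of degree at most five.

(a) The remainder of $x^j$ on division by $f$ is a combination of $x$ and $x^2-x$. The matrix $M$ vanishes on distinct non-adjacent pairs, and $Y$ vanishes on far pairs.

(b) Use $x^8=O(|x^5f(x)|)$ for $|x|>q+2$, and $\tr M^2=(\rho+\rho^2)n$.

(c) Let $Y_0$ be the part of $Y$ from eigenvalues $\lambda$ of $M$ with $|\lambda^2-\lambda|\le\rho^{1/4}$. For these, $|\lambda^2-\lambda|=O(|f(\lambda)|)$. Any other eigenvalue is within $\rho^{1/8}$ of $q+1$ or has $|f(\lambda)|\ge\rho^{3/8}$. There are at most $\|Y\|_2^2/(\beta-o(1))^2$ of the first kind and $O(\rho^{1/4}R)$ of the second.

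(d) The corresponding inequalities hold for all real numbers.

(e) By (d), $\deg(v)/s^2\le M^2(v,v)\le(q+1)\rho+|f|(M)(v,v)$. So $\deg(v)\le(q+1)d+e(v)$, where $e\geq0$ and $\sum_v e(v)^2\le s^4\|f(M)\|_2^2=o(nd^2)$. If $b(v)$ edges of the set meet $v$, then
\[
\sum_v b(v)\deg(v)\le(q+1)d\sum_vb(v)+\sum_v\big((q+1)d+e(v)\big)e(v)=o(nd^2).\qedhere
\]
\end{proof}

\subsection{Lines and blocks}

We extract communities twice, using the following lemma. For an edge $e$, let $K(e)$ be the set of common neighbors of its ends.

\begin{lemma}[communities]\label{lem:clique}
Consider a sequence of graphs with $h$ edges, and let $S\to\infty$. Suppose that the squared codegrees of distinct non-adjacent pairs sum to $o(hS^2)$. Suppose also that whenever $\eta\to0$, almost all edges have $|K(e)|\ge\eta S$. Then there is a family of vertex sets $C$, each of which {\em owns} some of the edges inside it, such that, uniformly in $C$,
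\begin{enumerate}[(i)]
\item no edge is owned twice, and almost all edges are owned;
\item every vertex of $C$ lies on $(1-o(1))|C|$ edges owned by $C$;
\item $|K(e)\triangle C|=o(|C|)$ for every edge $e$ owned by $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m(e)$ be the number of non-adjacent pairs of distinct vertices in $K(e)$, so $\sum_e m(e)=o(hS^2)$. Call edges $e,e'$ opposite if $e'\subset K(e)$. This relation is symmetric. Give the edges the Jaccard pseudometric $|K(e)\triangle K(e')|/|K(e)\cup K(e')|$.

Fix $\eta>0$. Suppose that $|K(e)|\ge8/\eta$, that $e'$ is opposite to $e$, and that $|K(e)\setminus K(e')|>\eta|K(e)|$. Then an end of $e'$ has at least $\eta|K(e)|/4$ non-neighbors in $K(e)$. So for any $e$ there are $O(m(e)/\eta+\eta^{-2})$ opposite edges $e'$ with $|K(e)\setminus K(e')|>\eta|K(e)|$. Hence, if $\eta\to0$ slowly, only $o(hS^2)$ opposite pairs have distance more than $\eta$.

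Let $D(e)$ be the set of edges opposite to $e$ and within distance $\eta$ of it. Almost all edges have $|K(e)|\ge1/\eta$ and $|D(e)|\ge(1-\eta)\binom{|K(e)|}2$; call them good. Take a maximal set of good edges $e_i$ at mutual distance more than $2\eta$. The sets $D(e_i)$ are disjoint.

Let $k=|K(e_i)|$, and let $X_i$ be the set of good edges outside $D(e_i)$ and within $2\eta$ of $e_i$. For any edge $e$ within $2\eta$ of $e_i$, all but $O(\eta k^2)$ pairs in $K(e)$ belong to $D(e_i)$. So each $e\in X_i$ is opposite to $(1/2-O(\eta))k^2$ members of $D(e_i)$, while each member of $D(e_i)$ is opposite to $O(\eta k^2)$ edges outside $D(e_i)$. Therefore $|X_i|=O(\eta)|D(e_i)|$, and the sets $D(e_i)$ cover almost all edges.

Let $C_i$ consist of the vertices of $K(e_i)$ that lie on at least $(1-\sqrt\eta)k$ edges of $D(e_i)$. This omits $O(\sqrt\eta\,k)$ vertices. Let $C_i$ own the edges of $D(e_i)$ inside it.
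\end{proof}

By \eqref{eq:codeg}, the lemma applies to $G$ with $S=s$. After discarding sets that own $o(nd)$ edges in total, all the sets have size $(1+o(1))s$. We call them {\em lines}.

Let $N$ be the graph joining the pairs at distance exactly two in $G$, and also its adjacency matrix. There are at least $nd^2$ walks of length two, and only $O(nds)$ have equal or adjacent ends. With \eqref{eq:codeg} and Cauchy--Schwarz, this gives
\begin{equation}\label{eq:N}
\sum_{(x,y)\in N}c(x,y)\ge(1-o(1))Rs^4,\qquad
\sum_{(x,y)\in S}c(x,y)=O\big(\sqrt{|S|Rs^4}\big)\ \text{ for }S\subset N .
\end{equation}
In particular $N$ has $\Theta(Rs^4)$ edges, and $O(Rs^4)$ pairs are not far.

\begin{lemma}\label{lem:N}\quad
\begin{enumerate}[(a)]
\item The sum of $N^2(x,y)^2$ is $O(Rs^8)$ over the pairs in $N$. It is $O(\rho Rs^8)$ over all other pairs, including those with $x=y$.
\item If $\nu$ is a symmetric matrix with bounded entries that is supported on $N$, then
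\[
\Big|\sum_{x,y}\nu(x,y)c(x,y)\Big|\le o(Rs^4)+O\big(s^2R^{3/4}(\tr\nu^4)^{1/4}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $A+I\le sM$ and $I+A+N\le s^2M^2$. So Lemma~\ref{lem:spec}(a) gives the bounds for pairs in $N$ and for far pairs. It remains to count the closed walks $x,y,x',z$ in $N$ in which $y,z$ are equal or adjacent in $G$. Those with $x,x'$ far number $O(\rho Rs^8)$. The others number at most
\[
\sum_{(x,z)\in N}\big(N(A+I)\big)(x,z)\,\big((I+A+N)N\big)(x,z)\le s^7\sum_{(x,z)\in N}M^3(x,z)M^4(x,z)=O(Rs^7),
\]
and $1/s\le\rho$.

(b) The sum is $s^2\ip{\nu}{Y}$. By Lemma~\ref{lem:spec}(c), $|\ip{\nu}{Y_0}|\le\|\nu\|_2\|Y_0\|_2=o(Rs^2)$. Also $|\ip{\nu}{Y_1}|\le\|\nu\|_4\|Y_1\|_{4/3}$, and $\|Y_1\|_{4/3}\le(\rank Y_1)^{1/4}\|Y_1\|_2=O(R^{3/4})$.
\end{proof}

Let $\nu$ be the indicator of the edges of $N$ with codegree less than $\eta s^2$ in $N$. Each such edge lies in at most $\eta^2s^4$ closed $4$-walks with both diagonals in $N$. So (a) gives $\tr\nu^4=O((\eta^2+\rho)Rs^8)$, and (b) shows that these edges number $O(\sqrt\eta\,Rs^4)+o(Rs^4)$. Therefore Lemma~\ref{lem:clique} applies to $N$ with $S=s^2$. We call the resulting sets {\em blocks}.

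For a block $\sigma$, let $c_\sigma$ be the $\sigma\times\sigma$ matrix that equals $c$ on the pairs owned by $\sigma$ and is zero elsewhere. Let $T_\sigma=|c_\sigma|_1/s^4$. For $L\geq2$ let $\B_L$ be the set of blocks with $s^2/L\le|\sigma|\le Ls^2$. We have just bounded the number of edges of $N$ with small codegree, and Lemma~\ref{lem:N}(a) bounds the number with large codegree. So by \eqref{eq:N},
\begin{equation}\label{eq:mass}
s^{-4}\sum_{(x,y)\in N}c(x,y)\le\sum_{\sigma\in\B_L}T_\sigma+(\ve_L+o(1))R,\qquad\text{where }\ve_L\to0\text{ as }L\to\infty .
\end{equation}

For the rest of this section $L$ is fixed, constants may depend on $L$, and sums over blocks are over $\B_L$. Note that $|\B_L|=O(R)$. A statement holds for a {\em typical} block if it holds uniformly for all but $o(R)$ blocks. By \eqref{eq:N}, any $o(R)$ blocks have $\sum T_\sigma=o(R)$. Define
\[
F=\sum_\sigma\one_\sigma\one_\sigma^T,\qquad Q=M^2+M,\qquad u_\sigma=Q\one_\sigma .
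\]
The entries of $Q$ bound those of $Y$ in absolute value, and $A\one_\sigma\le su_\sigma$.

\begin{lemma}[overlaps]\label{lem:overlap}\quad
\begin{enumerate}[(a)]
\item There are $o(Rs^8)$ closed $4$-walks in $N$ whose edges are owned by blocks of $\B_L$, but not all by the same block. Moreover,
\[
\sum_{\sigma\ne\sigma'}|\sigma\cap\sigma'|^2=\sum_{x,y}F(x,y)(F(x,y)-1)=o(Rs^4).
\]
\item For a typical block, the sum of $|Y(x,y)|$ over the pairs in $\sigma\times\sigma$ not owned by $\sigma$ is $o(s^2)$.
\item $\sum_{x\sim y}F(x,y)^2$ and $\sum_{x,y\ \mathrm{far}}(QF)(x,y)^2$ are $O(\rho Rs^4)$. Also $\|F\|_2^2$, $\|QF\|_2^2$ and $\|QFQ\|_2^2$ are $O(Rs^4)$.
\item Suppose that $\|E\|_2^2=O(\rho R)$ and that the entries of $b_\sigma$ are bounded in absolute value by those of $2(\one_\sigma+u_\sigma)$. Then $\sum_\sigma|b_\sigma^TEb_\sigma|=o(Rs^2)$.
\item $\sum_\sigma|u_\sigma|_2^2=O(Rs^2)$, and $|u_\sigma|_2^2=O(s^2)$ for a typical block.
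\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:N}(a) we may assume that both diagonals are in $N$. If the first edge $e$ is owned by $\sigma$, then the other two vertices lie in $K(e)$. By Lemma~\ref{lem:clique}, for all but $o(s^4)$ choices of them, all four edges are owned by $\sigma$. This proves the first claim. Any $x,y\in\sigma$ are joined by at least $s^2/(2L)$ walks of length two in $N$ whose edges are owned by $\sigma$. This gives the second claim, and also
\begin{equation}\label{eq:F}
F\le2Ls^{-2}N^2\le2Ls^2M^4 .
\end{equation}

(b) Let $F'(x,y)$ count the blocks that contain the pair $(x,y)$ without owning it. Then $|F'|_1=o(Rs^4)$. Each entry satisfies $F'(x,y)^2\le F'(x,y)+F(x,y)(F(x,y)-1)$, so $\|F'\|_2^2=o(Rs^4)$. The total over all blocks is at most $\|F'\|_2\|Y\|_2=o(Rs^2)$.

(c) The first three bounds follow from \eqref{eq:F} and Lemmas~\ref{lem:spec}(a) and~\ref{lem:N}(a). Next, $\|QF\|_2^2=\tr Q^2F^2$ and $\|QFQ\|_2^2\le\tr Q^4F^2$. Both $Q^2$ and $Q^4$ are $\preceq O(1)(I+M_*^8)$. Since $\tr F^4=O(s^8\tr M^{16})$ by \eqref{eq:F},
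\[
\tr M_*^8F^2\le\|M_*^8\|_2(\tr F^4)^{1/2}=O\big(\sqrt{\rho R}\cdot s^4\sqrt{R/\rho}\big)=O(Rs^4).
\]

(d) The sum is at most $4\|E\|_2\|(I+Q)F(I+Q)\|_2=O(\sqrt\rho\,Rs^2)$.

(e) Use $Q^2\preceq O(1)(I+M_*^4)$, and apply (d) to $E=M_*^4$ and $b_\sigma=\one_\sigma$.
\end{proof}

\subsection{Codegrees in a block have rank one}

Let $\varphi_\sigma=c_\sigma\one/\sqrt{|c_\sigma|_1}$. On $\sigma$ we have $(1-o(1))|\sigma|\le c_\sigma\one\le s^2u_\sigma$. So a typical block has $T_\sigma=\Theta(1)$ and $|\varphi_\sigma|_2^2=O(s^2)$, and the entries of $\varphi_\sigma$ are bounded below by a positive constant.

\begin{lemma}\label{lem:rankone}
For a typical block, $|c_\sigma-\varphi_\sigma\varphi_\sigma^T|_1=o(s^4)$.
\end{lemma}

\begin{proof}
Write $\Delta_\sigma=c_\sigma-\varphi_\sigma\varphi_\sigma^T$. We first use a Perron--Frobenius argument to show that a typical block has
\begin{equation}\label{eq:cut}
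\max_{h\in[-1,1]^\sigma}|\Delta_\sigma h|_1=o(s^4).
\end{equation}
Choose a maximizer for each block. Subtract a constant in $[-1,1]$ from it to get a vector $h$ on $\sigma$ with $\one^Tc_\sigma h=0$. Since $\Delta_\sigma\one=0$, the maximum equals $|c_\sigma h|_1$.

Let $g=Yh$, with positive and negative parts $g_+,g_-$, and let $b=g_++g_-\le2u_\sigma$. We have $Y^2(M^2-(q+1)^2I)=f(M)Y(M+(q+1)I)$. So Lemmas~\ref{lem:overlap}(d) and~\ref{lem:spec}(d) give, for a typical block,
\[
g^TM^2g=(q+1)^2|g|_2^2+o(s^2),\qquad b^TM^2b\le(q+1)^2|g|_2^2+o(s^2).
\]
Subtracting, $g_+^TM^2g_-=o(s^2)$. Since $M^2\ge s^{-2}$ on owned pairs, the sum of $g_+(x)g_-(y)$ over pairs owned by $\sigma$ is $o(s^4)$. The other $o(s^4)$ pairs of $\sigma\times\sigma$ contribute $o(s^2)|g|_2^2=o(s^4)$. Hence
\[
\Big(\sum_{x\in\sigma}g_+(x)\Big)\Big(\sum_{x\in\sigma}g_-(x)\Big)=o(s^4).
\]
By Lemma~\ref{lem:overlap}(b), the restriction of $g$ to $\sigma$ is within $o(s^2)$ of $s^{-2}c_\sigma h$ in $|\cdot|_1$. The latter has sum zero, so the two factors differ by $o(s^2)$. Therefore both are $o(s^2)$, which proves \eqref{eq:cut}.

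Now fix $\eta>0$ and consider typical blocks only. By the weak regularity lemma \cite{FK}, the sign matrix of $\Delta_\sigma$ is a sum $\nu'_\sigma+\nu_\sigma$ of symmetric matrices with entries in $[-2,2]$, where $\nu'_\sigma$ is constant on the cells of a partition of $\sigma$ into $O_\eta(1)$ parts, and $\tr\nu_\sigma^4\le\eta|\sigma|^4$. By \eqref{eq:cut}, $\ip{\nu'_\sigma}{\Delta_\sigma}=o(s^4)$. Also $|\varphi_\sigma^T\nu_\sigma\varphi_\sigma|=O(\eta^{1/4}s^4)$.

Let $\nu$ agree with $\nu_\sigma$ on the pairs owned by $\sigma$, for each $\sigma$, and vanish elsewhere. Lemma~\ref{lem:overlap}(a) gives $\tr\nu^4\le O(\eta Rs^8)+o(Rs^8)$. So by Lemma~\ref{lem:N}(b), $\sum_\sigma\ip{\nu_\sigma}{c_\sigma}\le O(\eta^{1/4}Rs^4)+o(Rs^4)$. The same bound follows for $\sum_\sigma|\Delta_\sigma|_1$, and $\eta$ was arbitrary.
\end{proof}

\subsection{The number of blocks}

For $\kappa\geq1$ split $u_\sigma=u^{\rm in}_\sigma+u^{\rm out}_\sigma+u^{\rm big}_\sigma$. Here $u^{\rm big}_\sigma$ consists of the entries greater than $\kappa$. The remaining entries form $u^{\rm in}_\sigma$ inside $\sigma$ and $u^{\rm out}_\sigma$ outside $\sigma$.

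\begin{lemma}\label{lem:confine}
If $\kappa\to\infty$ slowly, then $\sum_\sigma|u_\sigma^{\rm out}|_2^2=o(Rs^2)$ and $\sum_\sigma|u_\sigma^{\rm big}|_1=o(Rs^2)$. Moreover,
\begin{equation}\label{eq:confine}
\sum_\sigma\sum_{z\notin\sigma}u_\sigma(z)\,\big|\{y\in\sigma:y\text{ is not far from }z\}\big|=o(Rs^4).
\end{equation}
\end{lemma}

\begin{proof}
First fix $\kappa$. Suppose that $z\notin\sigma$ is adjacent in $N$ to at least half of $\sigma$. Then $z\in K(e)$ for $\Omega(s^4)$ of the edges $e$ owned by $\sigma$. By Lemma~\ref{lem:clique}(iii) there are $o(s^2)$ such $z$, and each contributes at most $\kappa^2$ to $|u_\sigma^{\rm out}|_2^2$. For any other $z\notin\sigma$, at least $s^2/(2L)$ vertices $x\in\sigma$ are far from $z$ or adjacent to $z$ in $G$. Since $\sum_{\sigma\ni x}u_\sigma(z)=(QF)(z,x)$, these $z$ contribute in total at most
\[
\frac{2L}{s^2}\Big(\sum_{z,x\ \mathrm{far}}(QF)(z,x)^2+\kappa\sqrt{nd}\,\|QF\|_2\Big)=O\big((\rho+\kappa/\sqrt d)Rs^2\big).
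\]
This proves the first bound. The second holds because $|u_\sigma^{\rm big}|_1\le|u_\sigma|_2^2/\kappa$.

The second bound also handles the contribution of $u^{\rm big}_\sigma$ to \eqref{eq:confine}. The rest is a sum of $O(Rs^4)$ entries of $X=\sum_\sigma u_\sigma^{\rm out}\one_\sigma^T$, so it suffices to show $\|X\|_2^2=o(Rs^4)$. The Gram matrix of the $u_\sigma$ has Frobenius norm $\|QFQ\|_2$. Therefore
\[
\|X\|_2^2=\sum_{\sigma,\sigma'}|\sigma\cap\sigma'|\ip{u_\sigma^{\rm out}}{u_{\sigma'}^{\rm out}}
\le Ls^2\sum_\sigma|u_\sigma^{\rm out}|_2^2+\Big(\sum_{\sigma\ne\sigma'}|\sigma\cap\sigma'|^2\Big)^{1/2}\|QFQ\|_2,
\]
which is $o(Rs^4)$ by Lemma~\ref{lem:overlap}.
\end{proof}

\begin{lemma}\label{lem:count}
$|\B_L|\le(1+o(1))R/\beta$.
\end{lemma}

\begin{proof}
We may restrict to typical blocks. Let $U$ be the matrix with columns $\one_\sigma/s$, so $\|U\|_2^2=O(R)$. Let $V$ be obtained from $YU$ by keeping, in column $\sigma$, only the entries in the support of $u_\sigma^{\rm out}$. Then $\|V\|_2^2=o(R)$. Let $X=U^T(YU-V)$. Its diagonal entries are $T_\sigma+o(1)\geq1/(3L^2)$. Its other entries satisfy
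\[
s^4\sum_{\sigma\ne\sigma'}X(\sigma',\sigma)^2\le2\kappa^2\sum_{\sigma\ne\sigma'}|\sigma\cap\sigma'|^2+2\ip{F}{Z},\qquad\text{where } Z=\sum_\sigma u_\sigma^{\rm big}(u_\sigma^{\rm big})^T .
\]
We have $Z\le QFQ$, and the nonzero entries of $Z$ exceed $\kappa^2$. Hence
\[
\ip FZ\le|Z|_1+\Big(\sum_{x,y}F(x,y)(F(x,y)-1)\Big)^{1/2}\|Z\|_2\le\|Z\|_2^2/\kappa^2+o(Rs^4)=o(Rs^4).
\]
So the off-diagonal part of $X$ has Frobenius norm $o(\sqrt R)$, and thus trace norm $o(R)$. Also
\[
\|X-U^TY_1U\|_1\le\|U\|_2\big(\|Y_0U\|_2+\|V\|_2\big)=o(R).
\]
Thus the diagonal part of $X$ is within $o(R)$ in trace norm of $U^TY_1U$. Taking the trace over the kernel of $U^TY_1U$ shows that this kernel has dimension $o(R)$. Now apply Lemma~\ref{lem:spec}(c).
\end{proof}

\subsection{The lines of a block}

Let $\eta\to0$ slowly. The {\em lines of $\sigma$} are the lines $C$ with $|C\setminus\sigma|\le\eta s$, and $\Omega_\sigma$ is the set of them. For $x,y\in\sigma$ define
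\begin{equation}\label{eq:P}
P_\sigma(x,y)=\sum_{\substack{C,C'\in\Omega_\sigma,\ C\ne C'\\ x\in C,\ y\in C'}}|C\cap C'| .
\end{equation}

\begin{lemma}\label{lem:lines}
For a typical block, $|\Omega_\sigma|=O(s)$, $\ T_\sigma\le q|\Omega_\sigma|/s+o(1)$ and $|P_\sigma-c_\sigma|_1=o(s^4)$.
\end{lemma}

\begin{proof}
Each line of $\sigma$ owns $(1/2+o(1))s^2$ edges inside $\sigma$, and $\one_\sigma^TA\one_\sigma\le s\ip{\one_\sigma}{u_\sigma}=O(s^3)$. So $|\Omega_\sigma|=O(s)$. We use the following consequence of Lemma~\ref{lem:clique}(ii) twice.
\begin{quote}
$(*)$ If $C\notin\Omega_\sigma$, then any two vertices of $C$ are both joined, by edges owned by $C$, to at least $\eta s/2$ common vertices outside $\sigma$.
\end{quote}

\underline{Claim 1:} All but $o(s^3)$ edges of $G$ inside a typical block are owned by its lines.

By Lemma~\ref{lem:overlap}(c), the unowned edges contribute $O(\sqrt{\rho Rs^4})\cdot o(\sqrt{nd})=o(Rs^3)$ over all blocks. Suppose that $e_\sigma$ edges inside $\sigma$ are owned by lines outside $\Omega_\sigma$. Let $k_C(z)\le2s$ be the number of edges from $z$ to $\sigma$ owned by $C$, so that $\sum_Ck_C(z)\le su_\sigma(z)$. By $(*)$,
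\[
\tfrac12\eta s\,e_\sigma\le\sum_{z\notin\sigma}\sum_Ck_C(z)^2\le2s^2\big(|u_\sigma^{\rm out}|_2^2+|u_\sigma^{\rm big}|_1\big).
\]
The claim follows from Lemma~\ref{lem:confine}. Together with Lemmas~\ref{lem:spec}(d) and~\ref{lem:overlap}(b),(d), it gives
\[
s^2T_\sigma=\one_\sigma^TY\one_\sigma+o(s^2)\le q\one_\sigma^TM\one_\sigma+o(s^2)=q|\Omega_\sigma|s+o(s^2).
\]

Call a $2$-walk in $G$ {\em proper} for $\sigma$ if its ends are in $\sigma$ and its edges are owned by two different lines of $\sigma$.

\underline{Claim 2:} For a typical block, all but $o(s^4)$ of the walks counted by $c_\sigma$ are proper.

Walks with an unowned edge are negligible by Lemma~\ref{lem:spec}(e). Only $O(s^3)$ pairs lie on a common line of $\sigma$, and these are negligible by \eqref{eq:N}. Suppose now that $\sigma$ owns $(x,y)$, and that for some walk $x,v,y$ the edge $xv$ is owned by a line outside $\Omega_\sigma$. By $(*)$, at least $\eta s/2$ vertices $z\notin\sigma$ are adjacent to $x$ and $v$, and so are not far from $y$. The number of tuples $(\sigma,x,y,z)$ that arise is at most $s$ times the sum in \eqref{eq:confine}. So there are $o(Rs^4)$ such pairs $(x,y)$ in all, and \eqref{eq:N} proves the claim.

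\underline{Claim 3:} For a typical block, all but $o(s^4)$ proper walks are counted by $c_\sigma$.

The ends of a proper walk are distinct. Lemma~\ref{lem:overlap}(b) handles non-adjacent ends. For an edge $xy$, let $c'(x,y)$ count the walks $x,v,y$ whose edges are owned by different lines. If $xy$ is owned, then $c'(x,y)=o(s)$ by Lemma~\ref{lem:clique}. With \eqref{eq:codeg} this gives $\sum_{x\sim y}c'(x,y)^2=o(nds^2)$. By Lemma~\ref{lem:overlap}(c), $\sum_{x\sim y}F(x,y)c'(x,y)=o(Rs^4)$, which proves the claim.

Finally, $P_\sigma(x,y)$ is at least the number of proper walks from $x$ to $y$. By Lemma~\ref{lem:clique}(ii), $|P_\sigma|_1$ is $1+o(1)$ times the total number of proper walks. So Claims 2 and 3 give $|P_\sigma-c_\sigma|_1=o(s^4)$.
\end{proof}

\section{From communities to a finite field}\label{sec:field}

\subsection{Almost all blocks are nets}

The next lemma concerns a single block from each graph. Its difficulty is that the lines of a block might meet mostly at a few points outside the block.

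\begin{lemma}[nets]\label{lem:net}
Let $s\to\infty$, let $\sigma$ be a set of size $\Theta(s^2)$, and let $\Omega$ be a family of $O(s)$ sets, called lines. Suppose that each line has $(1+o(1))s$ points, all but $o(s)$ of them in $\sigma$. Define $P$ as in \eqref{eq:P}, and let $T=|P|_1/s^4$. Suppose that $T\le q|\Omega|/s+o(1)$ and $|P-\varphi\varphi^T|_1=o(s^4)$, where $|\varphi|_2^2=O(s^2)$ and $\varphi$ is bounded below by a positive constant. Then $T\le\beta+o(1)$.

If $T\to\beta$, then $q$ is an integer, $|\sigma|=(1+o(1))s^2$, and $\Omega$ splits into classes $X_0,\dots,X_q$ of size $(1+o(1))s$ with the following properties. Almost all pairs of lines from one class are disjoint. Almost all pairs from different classes meet exactly once. If $k_i(v)$ is the number of lines of $X_i$ through $v$, then $\sum_v(k_i(v)-\one_\sigma(v))^2=o(s^2)$.
\end{lemma}

\begin{proof}
Give each line mass $1/s$ and each point of $\sigma$ mass $1/s^2$. In this proof, norms, inner products and compositions of kernels refer to these measures. Let $J(C,C')=|C\cap C'|$ for $C\ne C'$, with $J(C,C)=0$. Let $k(v)$ be the number of lines through $v$.

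Since $\varphi$ is bounded in $L^2$, the kernels $P$ are uniformly integrable. For a set $S$ of pairs of lines, $(1-o(1))s^2\sum_SJ$ is at most the sum of $P$ over the $O(|S|s^2)$ pairs of points covered by $S$. So the kernels $J$ are uniformly integrable too. Also $\iint J=T+o(1)$ and $\sum_vk(v)^2=O(s^2)$.

\underline{Step 1: truncation.}
Fix $\kappa$, and let $\sigma_\kappa$ be the set of $x\in\sigma$ with $k(x),\varphi(x)\le\kappa$. Define $Z:L^2(\Omega)\to L^2(\sigma_\kappa)$ by $Zg(x)=\sum_{C\ni x}g(C)$. Then $Z^*Z=D_\kappa+H_\kappa$, where $D_\kappa$ multiplies by $|C\cap\sigma_\kappa|/s$, and $H_\kappa\le J$ has kernel $|C\cap C'\cap\sigma_\kappa|$ off the diagonal. The rows of $H_\kappa$ have integral at most $2\kappa$. The kernel of $ZJZ^*$ is $P$. So with $\psi_\kappa=Z^*\varphi$,
\begin{equation}\label{eq:trunc}
(D_\kappa+H_\kappa)J(D_\kappa+H_\kappa)=\psi_\kappa\otimes\psi_\kappa+o(1)\quad\text{in }L^1 .
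\end{equation}
Moreover $\|\psi_\kappa\|^2\le\|\varphi\|\|Z\psi_\kappa\|$, and
\[
\|Z\psi_\kappa\|^2\le2\|\psi_\kappa\|^2+\ip{\psi_\kappa}{J\psi_\kappa}\le2\|\psi_\kappa\|^2+\|\varphi\|^4+o(1).
\]
Hence $\limsup\|\psi_\kappa\|$ is bounded independently of $\kappa$.

\underline{Step 2: the limit.}
It suffices to argue along an arbitrary nonprincipal ultrafilter. Pass to the ultraproduct of the spaces $\Omega$, with its Loeb measure $\mu$ (see \cite{ES}), and keep the same letters for the limits. Let $a=\mu(\Omega)$, so $0<T=\iint J\le qa$. Uniform integrability and the bound on the rows of $H_\kappa$ let us approximate the compositions in \eqref{eq:trunc}, in $L^1$, by compositions of bounded kernels. So \eqref{eq:trunc} becomes an identity.

A kernel on the ultraproduct need not be measurable for the product $\sigma$-algebra, but by Fubini's theorem a composition of two kernels is. So \eqref{eq:trunc} shows that $D_\kappa JD_\kappa$ is product measurable. Now let $\kappa\to\infty$. Since $k$ and $\varphi$ are bounded in $L^2$, $D_\kappa$ increases to $1$. Hence $J$ is product measurable, and it is still integer-valued. Also $H_\kappa$ increases to a kernel $H\le J$, and $\psi_\kappa$ increases to a strictly positive $\psi\in L^2$. With $B=I+H$, monotone convergence gives
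\begin{equation}\label{eq:BJB}
BJB=\psi\otimes\psi .
\end{equation}
In particular $0\le H\le J\le\psi\otimes\psi$, so $H$ and $J$ are Hilbert--Schmidt.

We need two more facts. Summing $(\sum_{C\ni v}g(C))^2$ over $v\notin\sigma_\kappa$ shows that $I-D_\kappa+J-H_\kappa$ is a nonnegative form on bounded functions $g$. Hence $J-H\succeq0$. Next, $\ip{Zg}{1}^2=O(\|Zg\|^2)$ gives $\ip g1^2=O(\ip g{Bg})$. So the constant function $1$ is orthogonal to $\ker B$.

\underline{Step 3: parallel classes.}
Since $H$ is compact, $\ker B$ is finite-dimensional, and its orthogonal complement is the range of $B$. By \eqref{eq:BJB}, the quadratic form of $J$ has rank one on this range. So $J$ has finite rank. The rows of a kernel of finite rank are determined by their values at finitely many suitable points, and here those values are integers. So, up to a null set, $\Omega$ splits into countably many parts $\Omega_i$ of positive measure such that $J$ is constant on each $\Omega_i\times\Omega_j$. No row of $J$ vanishes, because then the same row of $H$ would vanish, contradicting \eqref{eq:BJB} and $\psi>0$.

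We claim that the zero set of $J$ is a union of squares $\Pi\times\Pi$ over disjoint sets $\Pi$. If $H=0$, then $J=\psi\otimes\psi$ has no zeros. So assume that $\ip 1{H1}>0$.

First, $Hg=0$ implies $Jg=0$. Indeed, $g=Bg$ and $1$ both lie in the range of $B$. If $\ip g{(J-H)g}>0$, then $J=(J-H)+H$ is positive definite on the two-dimensional span of $1$ and $g$. This is impossible, so $(J-H)g=0$.

Second, $H$ has at most one positive eigenvalue. This is because eigenfunctions with positive eigenvalues lie in the range of $B$, and $H\preceq J$.

Now suppose that $J=0$ on $\Omega_i\times\Omega_j$, with $i\neq j$. Then $H$ vanishes there too, so the form $H$ is nonnegative on the span of $\one_{\Omega_i}$ and $\one_{\Omega_j}$. Some nonzero $g$ in this span is orthogonal to the positive eigenfunction of $H$. As $H\preceq0$ on that orthogonal complement, $Hg=0$, and so $Jg=0$. Thus rows $i$ and $j$ of $J$ are proportional, and they have the same zeros. The claim follows.

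\underline{Step 4: counting.}
We show that $\mu(\Pi)\le1$. Represent $\Pi$ by sets $X$ of lines, and let $k_X(v)$ count the lines of $X$ through $v$. Then $\sum_vk_X(v)(k_X(v)-1)=o(s^2)$. By Cauchy--Schwarz,
\[
\sum_{C\notin X}\sum_{v\in C}k_X(v)\le\sum_{C\notin X}|C|+\sum_vk(v)(k_X(v)-1)_+=\sum_{C\notin X}|C|+o(s^2).
\]
Since $J\ge1$ between $\Pi$ and its complement, this gives $\mu(\Pi)(a-\mu(\Pi))\le a-\mu(\Pi)$. As $J\neq0$ we have $\mu(\Pi)<a$, so $\mu(\Pi)\le1$. Therefore
\[
a^2-a\le a^2-\sum_\Pi\mu(\Pi)^2\le T\le qa .
\]
So $a\le q+1$ and $T\le\beta$.

If $T=\beta$, then $a=q+1$, the sets $\Pi$ have measure one and partition $\Omega$, and $J=1$ between them. So $q$ is an integer and we obtain the classes $X_i$. For all $i,j$ we have $\sum_vk_i(v)k_j(v)=(1+o(1))s^2$, so $\sum_v(k_i(v)-k_j(v))^2=o(s^2)$. Almost every point of $\sigma$ lies on some line, because $\varphi$ is bounded below. Hence almost every point lies on a line of $X_0$, and $|\sigma|\le(1+o(1))s^2$. Finally,
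\[
0\le\sum_v(k_i(v)-\one_\sigma(v))^2=|\sigma|-s^2+o(s^2),
\]
which gives the remaining statements.
\end{proof}

By Lemmas~\ref{lem:rankone} and~\ref{lem:lines}, Lemma~\ref{lem:net} applies to typical blocks. So $\sum_{\B_L}(T_\sigma-\beta)_+=o(R)$. With \eqref{eq:N}, \eqref{eq:mass} and Lemma~\ref{lem:count}, this gives
\[
\sum_{\sigma\in\B_L}(\beta-T_\sigma)_+\le\beta|\B_L|-\sum_{\sigma\in\B_L}T_\sigma+o(R)\le(\ve_L+o(1))R .
\]
The left side increases with $L$, so it is $o(R)$ for every $L$. Thus typical blocks have $T_\sigma\to\beta$ and size $(1+o(1))s^2$. We now fix $L=2$ and call the typical blocks {\em nets}. By \eqref{eq:mass}, they own almost all edges of $N$. In particular $q$ is an integer, and so $q\ge2$.

The same estimates show that $G$ has $(1+o(1))nd^2$ walks of length two. So $\sum_v(\deg(v)-d)^2=o(nd^2)$. Hence almost all vertices have degree $(1+o(1))d$ and lie on $(1+o(1))t$ lines. Call these vertices {\em normal}. The other vertices meet $o(nd)$ edges.

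\begin{definition}\label{def:reg}
A normal vertex $x$ of a net $\sigma$ is a {\em regular point} of $\sigma$ if it lies on exactly one line $C_i(x)$ of each class, and any two of these lines meet only in $x$ and are not both lines of another net. These $q+1$ lines form the {\em pencil} of $\sigma$ at $x$.

A pair $(x,z)$ owned by $\sigma$ is {\em regular} if $x,z$ are regular points and the following holds. For $i\ne j$, the lines $C_i(x)$ and $C_j(z)$ meet in a regular point $v_{ij}$ of $\sigma$, and they own the edges $xv_{ij}$ and $v_{ij}z$ respectively. These $\beta$ points are all the common neighbors of $x$ and $z$. We then write $\sigma=\sigma(x,z)$.
\end{definition}

\begin{lemma}\label{lem:regular}
The ends of almost every $2$-walk form a regular pair.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, it suffices to consider a uniformly random pair $(x,z)$ in a typical net. Fix $i\neq j$. By Lemma~\ref{lem:net}, $(C_i(x),C_j(z))$ is asymptotically uniform on $X_i\times X_j$. Given these lines, $x$ and $z$ are asymptotically uniform on them, so Lemma~\ref{lem:clique}(ii) gives the required ownership. Also, after $o(s^2)$ elements are removed on each side, taking intersections is a bijection from $X_i\times X_j$ to $\sigma$.

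If two lines of $\sigma$ belong to a second net, then $F\ge2$ on almost all of their product. By Lemma~\ref{lem:overlap}(a), this happens for $o(s^2)$ pairs of lines. By Lemma~\ref{lem:spec}(e), only $o(s^2)$ points of a typical net are not normal. So almost all points are regular, and with probability $1-o(1)$ so are $x$, $z$ and all $v_{ij}$. Finally, $c_\sigma$ and $P_\sigma$ are integer-valued, so Lemma~\ref{lem:lines} gives $c(x,z)=P_\sigma(x,z)=\beta$ with probability $1-o(1)$.
\end{proof}

\subsection{Projective planes at a vertex}\label{sec:planes}

Two pencils at a vertex $x$ share at most one line. So we get a partial linear space $\mathcal S_x$, whose points are the lines through $x$ and whose lines are the pencils at $x$. In a partial linear space with lines of size $q+1$, call a triple of points {\em planar} if it is non-collinear and lies in a subset that, with the lines contained in it, is a projective plane of order $q$.

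\begin{lemma}\label{lem:planes}
There is a normal vertex $x$ such that almost all triples in $\mathcal S_x$ are planar.
\end{lemma}

\begin{proof}
Consider the walks $x,v,z,y$ all of whose vertices are normal. There are $(1+o(1))nd^3$ of them. Call such a walk {\em good} if $(x,z)$ and $(v,y)$ are regular, $\sigma(x,z)\ne\sigma(v,y)$, and $x,y$ are far.

Almost all these walks are good. Regularity follows from Lemma~\ref{lem:regular}. If the two nets coincide, then $x$ lies on one of the $q+1$ lines of $\sigma(v,y)$ through $v$, which leaves $O(s)=o(d)$ choices. By Cauchy--Schwarz and Lemma~\ref{lem:spec}(a),(b), the number of $3$-walks whose ends are not far is $O(nd^2s+nds^2)=o(nd^3)$.

On far pairs $f(M)=A^3/s^3$. So \eqref{eq:hyp} gives
\begin{equation}\label{eq:six}
\sum_{x,y\ \mathrm{far}}A^3(x,y)^2\le(\gamma+o(1))nd^3 .
\end{equation}
In other words, the mean of $A^3(x,y)$ over good walks is at most $\gamma+o(1)$. Call $(x,y)$ {\em clean} if it is joined by a walk with normal vertices and all such $3$-walks from $x$ to $y$ are good. For fixed $\kappa$, the pairs that are not clean and have $A^3(x,y)\le\kappa$ carry $o(nd^3)$ of our walks. So by \eqref{eq:six}, almost all our walks have clean ends.

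Fix a clean pair $(x,y)$. Let $U$ be the set of second vertices of its good walks. Write $\ell(xv)$ for the line that owns $xv$, and let $\Lambda=\{\ell(xv):v\in U\}$. If we reroute one of these walks through another common neighbor of $(x,z)$ or of $(v,y)$, its vertices stay normal, so it stays good.

\underline{Claim 1:} For each $C\in\Lambda$, at least $q^2$ vertices $v\in U$ have $\ell(xv)=C$.

Take a good walk $x,v,z,y$ with $\ell(xv)=C$. In $\sigma=\sigma(x,z)$, say $C=C_i(x)$, and let $C'=C_i(z)$. Choose $j\ne i$, and reroute the walk through the point $v'$ where $C_j(x)$ meets $C'$. The regular pair $(v',y)$ has $q$ common neighbors $z_1,\dots,z_q$ with $\ell(v'z_k)=C'$. Each net $\sigma(x,z_k)$ contains $C_j(x)$ and $C'$, so it equals $\sigma$. Hence each pair $(x,z_k)$ has $q$ common neighbors $u$ with $\ell(xu)=C$. These lie in $U$, and $\ell(uz_k)\neq C'$.

Suppose that the same $u$ arises from $z_k$ and $z_l$, with $k\ne l$. Then $\ell(uz_k)$ and $\ell(uz_l)$ are lines of both $\sigma$ and $\sigma(u,y)$. If they differ, then $\sigma(u,y)=\sigma$, so the walk $x,u,z_k,y$ is not good. If they coincide, then this line and $C'$ are two lines of a pencil at $z_k$ that both contain $z_l$. Both cases are impossible, so the $q^2$ vertices are distinct.

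\underline{Claim 2:} Each $C\in\Lambda$ lies in at least $q+1$ pencils at $x$ that are contained in $\Lambda$.

Take $v\in U$ with $\ell(xv)=C$. For each line $C'$ in the pencil of $\sigma(v,y)$ at $v$, take a common neighbor $z$ of $v,y$ with $\ell(vz)=C'$. The net $\sigma(x,z)$ contains $C$ and $C'$, and by rerouting, its pencil at $x$ lies in $\Lambda$. If two of these $q+1$ nets coincided, they would equal $\sigma(v,y)$, which is excluded. This proves the claim.

By Claim 2, $|\Lambda|\ge q^2+q+1$. If equality holds, then any two members of $\Lambda$ lie in a pencil inside $\Lambda$, so $\Lambda$ is a projective plane of order $q$ in $\mathcal S_x$. By Claim 1,
\[
A^3(x,y)\ge\beta|U|\ge\beta q^2|\Lambda|\ge\gamma .
\]
Comparing with \eqref{eq:six}, we see that $\Lambda$ is a projective plane for almost all of our walks.

It remains to count planar triples. Consider the tuples $(x,v,y,C_1,C_2)$ where $(x,y)$ is clean, its set $\Lambda$ is a plane, $v\in U$, and $C_1\ne C_2$ lie in the pencil of $\sigma(v,y)$ at $v$. Each $(x,v,y)$ accounts for $\beta$ walks and $\beta$ tuples, so there are $(1-o(1))nd^3$ tuples. Map a tuple to $(x,C,\sigma_1,\sigma_2)$, where $C=\ell(xv)$ and $\sigma_k$ is the net containing $C$ and $C_k$, as in Claim 2.

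Given the image, there are at most $(1+o(1))s$ choices of $v$ and $q^2$ choices of $C_1,C_2$. These determine $\sigma(v,y)$, which leaves at most $(1+o(1))s^2$ choices of $y$. So there are at least $(1-o(1))nt^3/q^2$ images. Each image gives $q^2$ planar triples in $\mathcal S_x$: take $C$ and one further line from each of the pencils of $\sigma_1$ and $\sigma_2$ at $x$. The vertex $x$ and the triple determine the image. So some normal $x$ has at least $(1-o(1))t^3$ planar triples, and $\mathcal S_x$ has $(1+o(1))t$ points.
\end{proof}

\subsection{Recovering the field}

We use the theorems of Veblen--Young and Wedderburn in the following form (see \cite{Dem}). Suppose that a finite linear space has lines of size $q+1\ge3$, has more than $q^2+q+1$ points, and has all its non-collinear triples planar. Then $q$ is a prime power, and the space is a projective space over $\F_q$.

\begin{lemma}\label{lem:VY}
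Fix an integer $q\ge2$. Consider a sequence of partial linear spaces with $r\to\infty$ points and lines of size $q+1$, in which almost all triples are planar. Then $q$ is a prime power, and $(q-1)r=(1+o(1))q^m$ for a sequence of integers $m$.
\end{lemma}

\begin{proof}
\underline{Step 1: solids.}
A {\em move} on a $4$-tuple of points takes two distinct collinear entries $a,b$ and replaces $b$ by another point of $ab\setminus\{a\}$. Moves are reversible, and each tuple admits boundedly many. So for almost every tuple $(a,b,c,e)$, all tuples within $13$ moves of it have all their triples planar. Fix such a tuple, and let $\Pi$ be the plane of $a,b,c$.

Any point of $\Pi$ can be brought into the tuple in two moves that keep $c$ and $e$. So $(p,p',e)$ is planar for all distinct $p,p'\in\Pi$, by four moves. Let $S$ be the union of the lines $ep$ with $p\in\Pi$. It has $q^3+q^2+q+1$ points, and any two of them lie in the plane of some $(p,p',e)$, which is contained in $S$. So $S$ is the smallest set that contains the tuple and is closed under taking lines. The same reasoning gives the same $S$ for each tuple within nine moves.

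Any three non-collinear points of $S$ can be brought into the tuple one after another, with three moves each, keeping those already placed in the roles of $e$ and $c$. So they form a planar triple. Therefore $q$ is a prime power and $S\cong PG(3,q)$. We call such sets {\em solids}.

\underline{Step 2: vectors.}
Fix points $a,b$ such that almost all tuples $(a,x,y,z)$ and almost all tuples $(a,b,x,y)$ span solids. Let $V$ be the set of pairs $(x,x')$ such that $a,x,x'$ are distinct and collinear. Then $|V|=(1+o(1))(q-1)r$. In a solid containing $a$, choose coordinates and a vector $\hat a$ representing $a$. The map $u\mapsto(\langle u\rangle,\langle u+\hat a\rangle)$ identifies the vectors outside $\langle\hat a\rangle$ with the elements of $V$ in that solid.

If $a,x,y$ are non-collinear points of a solid, define
\[
(x,x')\ominus(y,y')=(z,z'),\qquad\text{where } z=xy\cap x'y',\quad z'=az\cap x'y .
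\]
This definition uses only incidence, and in coordinates it is vector subtraction. So $u\ominus v$ is defined for almost all pairs, and any two of $u$, $v$, $u\ominus v$ determine the third. Almost all triples from $V$ lie in general position in a solid with $a$, and so satisfy
\begin{equation}\label{eq:ward}
(w\ominus v)\ominus(u\ominus v)=w\ominus u,\qquad(w\ominus u)\ominus v=(w\ominus v)\ominus u .
\end{equation}

For scalars, fix $v_0=(b,b')\in V$. In a solid containing $a,b$, label the points of $ab\setminus\{b\}$ by $\lambda\mapsto\langle\lambda v_0+\hat a\rangle$. The resulting field operations on these points are given by the usual incidence constructions in any plane of the solid through $ab$. Almost all pairs $x,y$ lie in a common solid with $a,b$. So almost all $x$ give the same field structure, which we identify with $\F_q$. For a point $e$ with label $\lambda\ne0$, define $\lambda(x,x')=(x,\,ze\cap ax)$, where $z=xb\cap x'b'$. In coordinates this is $u\mapsto\lambda u$. So for almost all $u,w$ and all nonzero $\lambda,\lambda'$,
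\begin{equation}\label{eq:scal}
\lambda(w\ominus u)=\lambda w\ominus\lambda u,\quad \lambda(\lambda' u)=(\lambda\lambda')u,\quad(w\ominus\lambda u)\ominus\lambda' u=w\ominus(\lambda+\lambda')u,
\end{equation}
where the last expression means $w$ if $\lambda+\lambda'=0$.

\underline{Step 3: a vector space.}
Extend each map $w\mapsto w\ominus u$ to a permutation $\tau_u$ of $V$. Call two permutations {\em close} if they differ at $o(|V|)$ points, and {\em apart} if they agree at $o(|V|)$ points. By Step 2, there is a set $V_1$ containing almost all of $V$ such that the $\tau_u$ with $u\in V_1$ are pairwise apart, and each $g=\tau_u^{\pm1}$ with $u\in V_1$ has the following property.
\begin{quote}
For almost all $v\in V_1$, the permutation $g\tau_v$ is close to $\tau_{v'}$ for some $v'\in V_1$.
\end{quote}
The map $v\mapsto v'$ is injective, so the property passes to products of bounded length. Two such products are either close or apart, as we see by using a common $v$. Each of them is close to some $\tau_{v'}\tau_v^{-1}$. Hence the closeness classes of these products form a group $\Gamma$.

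Different classes give disjoint sets of $(1-o(1))|V|$ pairs $(v,v')$. So $|V_1|\le|\Gamma|\le(1+o(1))|V|$, and the classes $[\tau_u]$ make up almost all of $\Gamma$. A subgroup containing more than half of $\Gamma$ is all of $\Gamma$. Applying this to centralizers and then to the center, we see from \eqref{eq:ward} that $\Gamma$ is abelian.

Extend $w\mapsto\lambda w$ to a permutation of $V$. By \eqref{eq:scal}, conjugation by it sends $[\tau_u]$ to $[\tau_{\lambda u}]$ for almost all $u$. Every element of $\Gamma$ is a product of two such classes, so conjugation induces an automorphism of $\Gamma$. By \eqref{eq:scal}, each axiom of scalar multiplication holds on almost all of $\Gamma$. Each holds on a subgroup, and hence everywhere. So $\Gamma$ is a vector space over $\F_q$, and $(q-1)r=(1+o(1))|\Gamma|=(1+o(1))q^m$.
\end{proof}

\begin{proof}(of Proposition~\ref{prop:main})
Apply Lemma~\ref{lem:VY} to the space $\mathcal S_x$ from Lemma~\ref{lem:planes}, which has $r=(1+o(1))t$ points.
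\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Limitations of the result}

\paragraph{What is ruled out.}
Theorem~\ref{thm:nomodel} concerns models that produce graphs of a requested degree, as ROC does. It does not rule out a representation that produces graphs only at degrees of its own choosing. The examples have sparsity exponent $1/2$, and we make no claim about larger exponents.

\paragraph{Constants.}
The proof uses compactness, so it gives no explicit values of $\rho_0$ or $\delta$. It describes the geometry around a typical vertex, and it does not show that $G$ is globally close to a bilinear forms graph.

\subsection{Relation to the ROC model}

The graphs in Theorem~\ref{thm:main} really are unions of overlapping communities. Lemma~\ref{lem:clique} finds near-cliques of size $\Theta(\sqrt d)$, which is the scale that ROC uses at exponent $1/2$. The difference lies in the overlaps. ROC places its communities independently. Here the walk counts prescribe how the communities meet so tightly that those at a typical vertex must approximate a projective space.

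\subsection{Additional open questions}

\begin{enumerate}
\item What is the least $k$ for which some $k$-limit cannot be approximated at all large degrees? It is at least $5$ by \cite{PV} and at most $16$ by Theorem~\ref{thm:nomodel}. Our two tight inequalities involve only walks of length at most six. The longer walks serve to control large eigenvalues.
\item How sparse can the set of feasible degrees of a limit be? Can the ratios between consecutive feasible degrees be unbounded?
\item Does Theorem~\ref{thm:main} hold for every $\rho>0$? Are there limits with a lacunary set of feasible degrees arbitrarily close to the hypercube limit?
\end{enumerate}

\end{document}
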